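\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.12in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfg}{\mathsf g}

\title[Uniform Littlewood counterexamples for matrices]{The uniform Littlewood conjecture fails for two linear forms in two variables}
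\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real $2\times2$ matrix $Y$ with rows $Y_1,Y_2$, the uniform Littlewood
conjecture (ULC) of Bandi, Fregoli and Kleinbock predicts that
$$
 Q\min\|Y_1\mathbf n\|\,\|Y_2\mathbf n\|\longrightarrow0\qquad(Q\to\infty),
$$
where $\mathbf n$ runs over the nonzero integer vectors with
$\max(1,|n_1|)\max(1,|n_2|)\le Q$. This is true for almost every $Y$. The
corresponding statement for pairs of numbers was disproved by Schleischitz,
and its counterexamples are known to form a winning set.

We disprove the conjecture for $2\times2$ matrices. The set of counterexamples
is residual and has Hausdorff dimension at least $2$ in every nonempty open
set. We also prove that its dimension is strictly less than $4$. Thus, unlike
the set of counterexample pairs, it is not winning.
\end{abstract}

\maketitle

\section{Introduction}

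For a real number $x$, let $\|x\|=\min_{k\in\Z}|x-k|$. For
$\mathbf n=(n_j)\in\Z^d$, put $\Pi_+(\mathbf n)=\prod_j\max(1,|n_j|)$. Let $Y$
be a real $m\times d$ matrix with rows $Y_1,\ldots,Y_m$, where $m+d\ge3$.
Littlewood's conjecture for systems of linear forms states that
\begin{equation}\label{eq:LC}
 \inf_{\mathbf n\in\Z^d\setminus\{0\}}
 \Pi_+(\mathbf n)\prod_{i=1}^m\|Y_i\mathbf n\|=0.
\end{equation}
The original problem is the case $(m,d)=(2,1)$. Its uniform counterpart
concerns the quantities
$$
 D(Y,Q)=Q\min_{\substack{\mathbf n\in\Z^d\setminus\{0\}\\ \Pi_+(\mathbf n)\le Q}}
 \ \prod_{i=1}^m\|Y_i\mathbf n\|\quad(Q\ge1),
 \qquad
 D(Y)=\limsup_{Q\to\infty}D(Y,Q).
$$
Bandi, Fregoli and Kleinbock \cite{BFK} proved that
\begin{equation}\label{eq:ULC}
 D(Y)=0
\end{equation}
for almost every $Y$. They asked (a) whether \eqref{eq:ULC} holds for every
$Y$, and (b) whether it holds for every $Y$ satisfying \eqref{eq:LC}
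\cite[Question~1.11]{BFK}. The affirmative answer to (a) is called the uniform
Littlewood conjecture.

For $(m,d)=(2,1)$, Schleischitz \cite{Schleischitz} answered both questions
negatively and showed that the counterexamples form a residual set.
Moshchevitin \cite{Moshchevitin} found a simpler disproof based on Fibonacci
numbers. Shulga \cite{Shulga} obtained the lower bound $3/2$ for the Hausdorff
dimension of the set of counterexamples, and Neckrasov, Wu and Yang \cite{NWY}
proved that this set is hyperplane absolute winning. To our knowledge, no
counterexample was known with $m+d\ge4$.

Every submatrix of a counterexample again has $D>0$, because we may set
variables equal to zero and omit factors $\|Y_i\mathbf n\|\le1/2$. There is no
such implication in the other direction. For instance, a matrix with a rational
entry always satisfies \eqref{eq:ULC}, so block constructions do not work.

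We settle the case $m=d=2$. From now on $Y$ is a $2\times2$ matrix, and
$$
 \cU=\{Y\in\R^{2\times2}:D(Y)>0\}.
$$
For an integer $A\ge2$, let $\delta_A$ be the Hausdorff dimension of the set of
irrationals in $(0,1)$ with no partial quotient exceeding $A$. It is classical
that $\delta_A\to1$ as $A\to\infty$; see \cite{Hensley1992}.

The main result of the paper is as follows.

\begin{theorem}\label{thm:lower}
Let $V\subset\R^{2\times2}$ be a nonempty open set. If $\delta_A>0.98$, then
$$
 \dimH\left\{Y\in V:D(Y)\ge\frac1{8(A+2)^2}\right\}\ge2\delta_A.
$$
In particular,
$$
 \dimH(\cU\cap V)\ge2.
$$
\end{theorem}

The matrices we construct satisfy \eqref{eq:LC}. Hence both parts of
\cite[Question~1.11]{BFK} have a negative answer for $2\times2$ matrices.

\begin{corollary}\label{cor:main}
There is a real $2\times2$ matrix that satisfies \eqref{eq:LC} and does not
satisfy \eqref{eq:ULC}.
\end{corollary}

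Every $2\times2$ matrix has $D(Y)\le1/4$ by \cite[Proposition~1.7]{BFK}. Our
second theorem shows that this bound is within a factor of two of the truth,
and that failure of ULC is typical in the sense of Baire category.

\begin{theorem}\label{thm:baire}
The matrices $Y$ with $D(Y)\ge1/36$ form a dense $G_\delta$ subset of
$\R^{2\times2}$. Moreover, the pairs $(\xi,\zeta)$ with
$$
 D\begin{pmatrix}\xi&\zeta\\ \zeta&-\xi\end{pmatrix}
 \ge\frac{7-3\sqrt5}{2}=0.1458\ldots
$$
form a dense $G_\delta$ subset of $\R^2$.
\end{theorem}

In view of \cite{NWY}, one might expect $\cU$ to have full dimension. This is
false.

\begin{theorem}\label{thm:upper}
We have $\dimH\cU<4$.
\end{theorem}

Winning sets have full dimension \cite{Schmidt}, so $\cU$ is not winning for
Schmidt's game. Dimension drop for superlevel sets of the uniform Littlewood
constant is studied by Mirzadeh \cite{Mirzadeh}. Theorem~\ref{thm:upper}
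requires a drop that is independent of the level, which by \cite{NWY} does not
occur for pairs. We do not determine the exact value of $\dimH\cU$, and we do
not decide ULC when $\max(m,d)\ge3$.

Our counterexamples are limits of rational matrices
\begin{equation}\label{eq:R}
 R(q,p,a,b)=\frac pq\begin{pmatrix}1&b\\ a&ab\end{pmatrix}
 \pmod{\Z^{2\times2}},
\end{equation}
where $(p,q)=1$ and both $a/q$ and $b/q$ have bounded partial quotients. The
numerator has rank one, so the two linear forms depend on $\mathbf n$ only
through the residue $n_1+bn_2$ modulo $q$. The choice of $b$ keeps this residue
nonzero on a hyperbolic cross of size comparable to $q$. The choice of $a$
bounds the product of the two forms from below at every nonzero residue. The
multiplier $p$ affects neither property, and we use it to spread the matrices
over the torus.

The estimate involving $a$ and $p$, and its stability under perturbation, are
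due to Shulga \cite[Lemmas~4.1 and~4.2]{Shulga}. As in that paper, we count the
available fractions on average over $q$ by Hensley's theorem and place the
rational points in a Cantor set with widely separated scales. The category
argument follows Schleischitz \cite{Schleischitz}. The new ingredients in the
lower bounds are the rank-one matrices \eqref{eq:R} and the estimates for their
distribution.

The proof of Theorem~\ref{thm:upper} uses a two-parameter diagonal group acting
on the space of lattices in $\R^4$. The same group has bounded orbits with
non-homogeneous closure, by recent work of Wang and Wei \cite{WangWei}. Our
argument relies on a spectral gap and needs no classification of orbits or
invariant measures.

\section{Fractions with small partial quotients}\label{sec:cf}

We use the symbols $\ll$, $\gg$ and $O(\cdot)$ in their usual sense. In
Sections~\ref{sec:cf}--\ref{sec:baire} the implied constants may depend on $A$,
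on $\eps$, and on the exponent $s$ introduced below. We identify
$\R^{2\times2}$ with $\R^4$ and write $|Y|$ for the largest absolute value of an
entry of $Y$. Cubes are closed and have sides parallel to the axes. The Euler
function and the divisor function are denoted by $\varphi$ and $\tau$, and
$e(x)=e^{2\pi ix}$.

For $q\ge2$, let $M_A(q)$ be the set of integers $1\le a<q$, coprime to $q$, for
which $a/q$ has a continued-fraction expansion with all partial quotients at
most $A$. We need only the lower bound in Hensley's count of these fractions.

\begin{theorem}[Hensley, \cite{Hensley1990}]\label{thm:hensley}
For $A\ge2$ and $T\ge2$,
$$
 \sum_{2\le q\le T}|M_A(q)|\gg T^{2\delta_A}.
$$
\end{theorem}

For $q\ge2$ and $(a,q)=1$, define
$$
 \gamma(a/q)=\min_{1\le m\le q/2}m\left\|\frac{ma}q\right\|.
$$
Taking $m=1$ shows that $\gamma(a/q)\le1/2$. Recall from \cite{Khinchin} that
consecutive convergents $p_j/q_j$ and $p_{j+1}/q_{j+1}$ of a real number $\xi$
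satisfy
\begin{equation}\label{eq:best}
 \|m\xi\|\ge|q_j\xi-p_j|\ge\frac1{q_j+q_{j+1}}
 \qquad(1\le m<q_{j+1}).
\end{equation}
Let $F_0=0$, $F_1=1,\ldots$ be the Fibonacci numbers. Both parts of the next
lemma are well known; compare \cite{Zaremba} and \cite[Lemma~2.4]{Shulga}.

\begin{lemma}\label{lem:gamma}
If $a\in M_A(q)$, then $\gamma(a/q)\ge1/(A+2)$. If $k\ge5$, then
$\gamma(F_{k-1}/F_k)\ge F_{k-2}/F_k$.
\end{lemma}

\begin{proof}
Given $1\le m\le q/2$, choose $j$ with $q_j\le m<q_{j+1}$. Since
$q_{j+1}\le(A+1)q_j$, the inequalities \eqref{eq:best} give
$m\|ma/q\|\ge q_j/(q_j+q_{j+1})\ge1/(A+2)$.

The convergents of $F_{k-1}/F_k=[0;1,\ldots,1]$ are the fractions $F_{j-1}/F_j$,
and
$$
 |F_jF_{k-1}-F_{j-1}F_k|=F_{k-j}.
$$
If $1\le m\le F_k/2$, then $F_j\le m<F_{j+1}$ for some $2\le j\le k-2$. By
\eqref{eq:best},
$$
 m\left\|\frac{mF_{k-1}}{F_k}\right\|\ge\frac{F_jF_{k-j}}{F_k}
 =\frac{F_{k-2}+F_{j-2}F_{k-j-2}}{F_k}\ge\frac{F_{k-2}}{F_k}.
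$$
This proves the second assertion.
\end{proof}

\section{Distribution of rank-one matrices modulo composite moduli}\label{sec:distribution}

In this section $\delta=\delta_A>3/4$ and $T$ is sufficiently large in terms of
$A$. Consider the quadruples $(q,p,a,b)$ with
\begin{equation}\label{eq:quadruples}
 \sqrt T\le q\le T,\qquad 1\le p<q,\quad(p,q)=1,\qquad a,b\in M_A(q).
\end{equation}
Let $N(T)$ be their number. Let $\cR(T)\subset\R^{2\times2}$ be the set of all
matrices congruent modulo $\Z^{2\times2}$ to one of the corresponding matrices
$R(q,p,a,b)$.

The upper left entry of a matrix in $\cR(T)$ determines $q$ and $p$, and the
off-diagonal entries then determine $a$ and $b$. Thus $\cR(T)$ consists of
exactly $N(T)$ classes modulo $\Z^{2\times2}$. Since all entries have
denominator at most $T$,
\begin{equation}\label{eq:separation}
 |R-R'|\ge T^{-2}\qquad(R,R'\in\cR(T),\ R\ne R').
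\end{equation}

The moduli $q<\sqrt T$ contribute at most $T=o(T^{2\delta})$ to the sum in
Theorem~\ref{thm:hensley}. Also $\sum_{q\le T}1/\varphi(q)\ll T^\eps$. The
Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:N}
 N(T)=\sum_{\sqrt T\le q\le T}\varphi(q)|M_A(q)|^2
 \ge\frac{\bigl(\sum_{\sqrt T\le q\le T}|M_A(q)|\bigr)^2}
         {\sum_{q\le T}1/\varphi(q)}
 \gg T^{4\delta-\eps}
\end{equation}
for every $\eps>0$. For a cube $B$, put
$$
 \nu_T(B)=\frac{\#(\cR(T)\cap B)}{N(T)}.
$$

We begin with an estimate for greatest common divisors.

\begin{lemma}\label{lem:gcd}
Let $\mathbf k=(k_1,k_2,k_3,k_4)\in\Z^4\setminus\{0\}$ and
$|\mathbf k|=\max_i|k_i|$. For every $q\ge1$,
$$
 \sum_{a,b\bmod q}\gcd(k_1+k_2a+k_3b+k_4ab,\,q)\le|\mathbf k|\,q^2\tau(q)^2.
$$
\end{lemma}

\begin{proof}
Let $u,v\in\Z$ and $d\mid q$. If $u+vx\equiv0\pmod d$ is soluble, then
$\gcd(v,d)$ divides $u$, and the number of solutions $x$ modulo $q$ is
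$$
 \frac qd\gcd(v,d)\le\frac qd\gcd(u,v,q).
$$
Multiplying by $d$ and summing over $d\mid q$, we obtain
\begin{equation}\label{eq:linear-gcd}
 \sum_{x\bmod q}\gcd(u+vx,q)\le q\tau(q)\gcd(u,v,q).
\end{equation}
Applied to the variable $b$, this bounds the sum in the lemma by
$$
 q\tau(q)\sum_{a\bmod q}\gcd(k_1+k_2a,\,k_3+k_4a,\,q).
$$
At least one of the pairs $(k_1,k_2)$ and $(k_3,k_4)$ is nonzero. Discard the
linear expression belonging to the other pair, and apply
\eqref{eq:linear-gcd} to the variable $a$.
\end{proof}

Averaging over the multiplier $p$ now gives equidistribution with a power
saving.

\begin{lemma}\label{lem:equidistribution}
For every $\eps>0$ and every cube $B$ of side $\rho\le1/2$,
$$
 \nu_T(B)=\rho^4+O\bigl(T^{3/2-2\delta+\eps}\bigr).
$$
\end{lemma}

\begin{proof}
The Ramanujan sum satisfies
\begin{equation}\label{eq:ramanujan}
 \Biggl|\sum_{\substack{p\bmod q\\(p,q)=1}}e\Bigl(\frac{pn}q\Bigr)\Biggr|
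 \le\frac{\varphi(q)}{\varphi(q/\gcd(n,q))}\le\gcd(n,q).
\end{equation}
The normalized Weyl sums of $\cR(T)$ modulo $\Z^4$ are
$$
 S(\mathbf k)=\frac1{N(T)}\sum_{(q,p,a,b)}
 e\left(\frac{p(k_1+k_2a+k_3b+k_4ab)}q\right),
$$
with summation over \eqref{eq:quadruples}. Let $\mathbf k\ne0$. We estimate the
sum over $p$ by \eqref{eq:ramanujan}, and then let $a$ and $b$ run over all
residues. By Lemma~\ref{lem:gcd}, the divisor bound and \eqref{eq:N},
$$
 |S(\mathbf k)|\le\frac{|\mathbf k|}{N(T)}\sum_{q\le T}q^2\tau(q)^2
 \ll|\mathbf k|\,T^{3-4\delta+\eps/2}.
$$
For every integer $H\ge1$, the Erd\H os--Tur\'an--Koksma inequality
\cite[Theorem~1.21]{DrmotaTichy} gives
$$
 |\nu_T(B)-\rho^4|\ll\frac1H+
 \sum_{0<|\mathbf k|\le H}\frac{|S(\mathbf k)|}{\Pi_+(\mathbf k)}
 \ll\frac1H+H(\log2H)^4\,T^{3-4\delta+\eps/2}.
$$
Take $H=\lfloor T^{2\delta-3/2}\rfloor$.
\end{proof}

For small cubes we use the fact that three entries determine the fourth.

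\begin{lemma}\label{lem:small-cubes}
For every cube $B$ of side $\rho\le1/2$,
$$
 \#(\cR(T)\cap B)\le(1+\rho T^2)(1+\rho T)^2.
$$
\end{lemma}

\begin{proof}
The upper left entry is a fraction of denominator at most $T$ in an interval of
length $\rho$, so it takes at most $1+\rho T^2$ values. Once it is fixed, $q$
and $p$ are known. Each off-diagonal entry lies in $q^{-1}\Z$ and takes at most
$1+\rho T$ values. These entries determine $a$ and $b$, and hence the last entry
modulo $1$. Since $\rho<1$, there is at most one possibility for that entry.
\end{proof}

Together, the last two lemmas cover all scales down to $T^{-2}$.

\begin{corollary}\label{cor:all-scales}
Suppose that $\delta>0.98$ and $1\le s<2\delta$. There is $\eta>0$ such that
$N(T)\gg T^{2s+\eta}$ and
\begin{equation}\label{eq:all-scales}
 \nu_T(B)\ll\rho^4+\rho^sT^{-\eta}
\end{equation}
for every cube $B$ of side $\rho\in[T^{-2},1/2]$.
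\end{corollary}

\begin{proof}
Choose $0<\eta\le0.02$ with $2s+\eta<4\delta$. By \eqref{eq:N}, we have both
$N(T)\gg T^{2s+\eta}$ and $N(T)\gg T^{3.92}$.

If $\rho\ge T^{-1/10}$, Lemma~\ref{lem:equidistribution} gives
$\nu_T(B)\ll\rho^4+T^{-2/5}\ll\rho^4$.

If $T^{-1}\le\rho\le T^{-1/10}$, Lemma~\ref{lem:small-cubes} and the inequality
$s<2$ give
$$
 \nu_T(B)\ll\rho^3T^{0.08}\le\rho^2T^{-0.02}\le\rho^sT^{-\eta}.
$$

If $T^{-2}\le\rho\le T^{-1}$, the same lemma and the inequality $s\ge1$ give
$$
 \nu_T(B)\ll\frac{\rho T^2}{N(T)}\le\frac{(\rho T^2)^s}{N(T)}\ll\rho^sT^{-\eta}.
$$
This proves \eqref{eq:all-scales} in all cases.
\end{proof}

\section{A lower bound near rank-one matrices}\label{sec:rational}

We first bound the product of the two forms at the rational matrices
themselves.

\begin{lemma}\label{lem:rational}
Let $q\ge2$, let $p,a,b$ be coprime to $q$, and let
$R\equiv R(q,p,a,b)\pmod{\Z^{2\times2}}$. Suppose that
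$0<\gamma\le\min\{\gamma(a/q),\gamma(b/q)\}$. If
$\mathbf n\in\Z^2\setminus\{0\}$ and $\Pi_+(\mathbf n)<\gamma q$, then
\begin{equation}\label{eq:rational}
 \|R_1\mathbf n\|\,\|R_2\mathbf n\|\ge\frac\gamma q,
 \qquad
 \|R_1\mathbf n\|\ge\frac1q,\qquad\|R_2\mathbf n\|\ge\frac1q.
\end{equation}
Consequently, $D(R,Q)\ge\gamma Q/q$ whenever $1\le Q<\gamma q$.
\end{lemma}

\begin{proof}
Since $\gamma\le1/2$, we have $|n_1|,|n_2|<q/2$. We claim that
\begin{equation}\label{eq:nonzero}
 n_1+bn_2\not\equiv0\pmod q.
\end{equation}
Suppose otherwise. If $n_2=0$, then $q\mid n_1$, and so $\mathbf n=0$. Thus
$1\le|n_2|<q/2$. The congruence gives $\|n_2b/q\|=|n_1|/q$, and therefore
$$
 \Pi_+(\mathbf n)\ge|n_1n_2|=q\,|n_2|\left\|\frac{n_2b}q\right\|\ge\gamma q.
$$
This contradiction proves \eqref{eq:nonzero}.

As $p$ is a unit modulo $q$, there is an integer $m$ with
$m\equiv p(n_1+bn_2)\pmod q$ and $1\le|m|\le q/2$. By \eqref{eq:R},
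$$
 \|R_1\mathbf n\|=\frac{|m|}q,\qquad
 \|R_2\mathbf n\|=\left\|\frac{ma}q\right\|.
$$
The product is at least $\gamma(a/q)/q$. In particular both factors are
nonzero, and they are multiples of $1/q$.
\end{proof}

Up to a constant factor, the bound persists within distance $q^{-2}$ of $R$.

\begin{lemma}\label{lem:perturbation}
In the setting of Lemma~\ref{lem:rational}, suppose that $\gamma q\ge2$ and
$|Y-R|\le q^{-2}$. Then
$$
 D(Y,\gamma q/2)\ge\gamma^2/8.
$$
\end{lemma}

\begin{proof}
Put $Q=\gamma q/2$, and let $\mathbf n\ne0$ satisfy $\Pi_+(\mathbf n)\le Q$. For
$i=1,2$,
$$
 |Y_i\mathbf n-R_i\mathbf n|\le\frac{2Q}{q^2}=\frac\gamma q\le\frac1{2q}.
$$
Hence $\|Y_i\mathbf n\|\ge\frac12\|R_i\mathbf n\|$ by \eqref{eq:rational}. It
follows that $D(Y,Q)\ge\frac14D(R,Q)\ge\gamma^2/8$.
\end{proof}

\section{The Cantor construction}\label{sec:cantor}

There are roughly $T^{4\delta_A}$ or more matrices of $\cR(T)$ in the unit cube,
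and Lemma~\ref{lem:perturbation} applies on a cube of side about $T^{-2}$ around
each of them. This accounts for the exponent $2\delta_A$ in
Theorem~\ref{thm:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $1\le s<2\delta_A$, and let $\eta$ be given by
Corollary~\ref{cor:all-scales}.

\medskip
\noindent\emph{Step 1: the nested cubes.}
We construct finite families $\cE_k$ of pairwise disjoint cubes of side $r_k$.
Let $\cE_0$ consist of one cube contained in $V$, of side $r_0\le1/2$. For a cube
$C$, write $C'$ for the concentric cube of half the side.

Suppose that $\cE_{k-1}$ is defined. Choose $T_k$ so large that the results of
Section~\ref{sec:distribution} apply and, with $r_k=\frac12T_k^{-2}$,
\begin{gather}
 r_k\le\frac{r_{k-1}}2,\qquad
 \nu_{T_k}(C')\ge\frac{r_{k-1}^4}{32}\quad(C\in\cE_{k-1}),\label{eq:choice1}\\
 32\,r_{k-1}^{s-4}\le N(T_k)\,r_k^s,\qquad
 T_k^{-\eta}\le r_{k-1}^{4-s}.\label{eq:choice2}
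\end{gather}
Such a choice exists. Indeed, as $T_k\to\infty$ we have
$\nu_{T_k}(C')\to r_{k-1}^4/16$ by Lemma~\ref{lem:equidistribution}, while
$N(T_k)r_k^s\gg T_k^\eta$.

The children of $C\in\cE_{k-1}$ are the cubes of side $r_k$ centered at the
points of $\cR(T_k)\cap C'$. By \eqref{eq:choice1}, they lie in $C$ and there are
at least $N(T_k)r_{k-1}^4/32$ of them. Let $\cE_k$ be the family of all these
children. By \eqref{eq:separation}, distinct members of $\cE_k$ are at distance
at least $r_k$ from each other. Put
$$
 E=\bigcap_{k\ge0}\bigcup_{C\in\cE_k}C\subset V.
$$

\medskip
\noindent\emph{Step 2: the dimension of $E$.}
Let $\mu$ be the probability measure on $E$ under which all children of a given
cube have equal mass. We claim that
\begin{equation}\label{eq:cube-mass}
 \mu(C)\le(r_k/r_0)^s\qquad(C\in\cE_k).
\end{equation}
This is clear for $k=0$. If it holds at level $k-1$, then every $C\in\cE_k$
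satisfies
\begin{equation}\label{eq:child-mass}
 \mu(C)\le r_0^{-s}\,\frac{32\,r_{k-1}^{s-4}}{N(T_k)}.
\end{equation}
The first inequality in \eqref{eq:choice2} now gives \eqref{eq:cube-mass} at
level $k$. Thus \eqref{eq:cube-mass} and \eqref{eq:child-mass} hold for every
$k\ge1$.

Let $B$ be a cube of side $0<\rho<r_1$, and choose $k$ with
$r_k\le\rho<r_{k-1}$. The members of $\cE_k$ that meet $B$ have their centers in
the concentric cube $B^*$ of side $2\rho$, and $T_k^{-2}\le2\rho\le1/2$. By
\eqref{eq:child-mass} and \eqref{eq:all-scales},
$$
 r_0^s\,\mu(B)\le32\,r_{k-1}^{s-4}\,\nu_{T_k}(B^*)
 \ll\rho^s\left(\frac\rho{r_{k-1}}\right)^{4-s}
 +\rho^s\,r_{k-1}^{s-4}T_k^{-\eta}.
$$
Both terms on the right are at most $\rho^s$, the second by \eqref{eq:choice2}.
The implied constant is independent of $k$ and $B$. The mass distribution
principle \cite[Chapter~4]{Falconer} yields $\dimH E\ge s$.

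\medskip
\noindent\emph{Step 3: the points of $E$ are counterexamples.}
Let $Y\in E$. For each $k\ge1$, the center of the member of $\cE_k$ containing
$Y$ is a matrix $R^{(k)}\in\cR(T_k)$. Its modulus $q_k$ satisfies
$\sqrt{T_k}\le q_k\le T_k$. Hence
\begin{equation}\label{eq:approximation}
 q_k\to\infty,\qquad|Y-R^{(k)}|\le q_k^{-2}.
\end{equation}
By Lemma~\ref{lem:gamma}, we may apply Lemma~\ref{lem:perturbation} with
$\gamma=1/(A+2)$ for all large $k$. This gives $D(Y)\ge1/(8(A+2)^2)$.

The first assertion of the theorem follows on letting $s\uparrow2\delta_A$, and
the second on letting $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take any $Y\in E$. We have shown that $D(Y)>0$. For $\mathbf n=(q_k,0)$, the
vector $R^{(k)}\mathbf n$ is integral, and so \eqref{eq:approximation} gives
$$
 \Pi_+(\mathbf n)\,\|Y_1\mathbf n\|\,\|Y_2\mathbf n\|\le q_k^{-1}.
$$
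The right-hand side tends to zero, which proves \eqref{eq:LC}.
\end{proof}

The value $2$ is the limit of this construction. There are at most $q^3$ classes
\eqref{eq:R} with modulus $q$, and $\sum_qq^{3-2s}$ converges for $s>2$. Hence the
matrices lying within $O(q^{-2})$ of such a class for infinitely many $q$ form a
set of dimension at most $2$.

\section{Residual sets and explicit constants}\label{sec:baire}

\begin{proof}[Proof of Theorem~\ref{thm:baire}]
For fixed $Q$, the function $Y\mapsto D(Y,Q)$ is a minimum of finitely many
continuous functions. Thus, for $c>0$ and $j\ge1$, the set
$$
 O_j(c)=\bigcup_{Q\ge j}\{Y:D(Y,Q)>c-1/j\}
$$
is open, and $\{Y:D(Y)\ge c\}=\bigcap_jO_j(c)$. By Baire's theorem, it is enough
to show that each $O_j(c)$ is dense in the relevant space. We use the following
special case of Lemma~\ref{lem:rational}:
\begin{equation}\label{eq:near-endpoint}
 D(R,\gamma q-1)\ge\gamma^2-\frac\gamma q\qquad(\gamma q\ge2).
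\end{equation}

For the first assertion take $A=4$ and $\gamma=1/6$. It is known that
$\delta_4=0.7889\ldots>3/4$ \cite{PollicottVytnova}. By
Lemma~\ref{lem:equidistribution}, any given cube meets $\cR(T)$ for all large
$T$. By \eqref{eq:near-endpoint} and the condition $q\ge\sqrt T$, we also have
$\cR(T)\subset O_j(1/36)$ for all large $T$. Hence $O_j(1/36)$ is dense.

For the second assertion let $k\ge5$ be odd, and put
$$
 q=F_k,\qquad a=b=F_{k-1},\qquad\gamma=F_{k-2}/F_k.
$$
Lemma~\ref{lem:gamma} shows that this choice of $\gamma$ is allowed in
Lemma~\ref{lem:rational}. Cassini's identity gives $a^2\equiv-1\pmod q$.
Therefore, if $(p,q)=1$ and $(\xi,\zeta)\equiv(p/q,pa/q)\pmod{\Z^2}$, then
$$
 \begin{pmatrix}\xi&\zeta\\ \zeta&-\xi\end{pmatrix}
 \equiv R(q,p,a,a)\pmod{\Z^{2\times2}}.
$$
As $k\to\infty$, we have $\gamma^2\to c:=(7-3\sqrt5)/2$. By
\eqref{eq:near-endpoint}, all these matrices belong to $O_j(c)$ when $k$ is
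large.

It remains to check that the pairs $(\xi,\zeta)$ become dense. Let
$(u,v)\in\Z^2\setminus\{0\}$. Since $(u+va)(u-va)\equiv u^2+v^2\pmod q$, we have
$\gcd(u+va,q)\le u^2+v^2$. By \eqref{eq:ramanujan},
$$
 \frac1{\varphi(q)}\Biggl|\sum_{\substack{p\bmod q\\(p,q)=1}}
 e\left(\frac{p(u+va)}q\right)\Biggr|\le\frac{u^2+v^2}{\varphi(q)}\longrightarrow0.
$$
Weyl's criterion shows that the points $(p/q,pa/q)$ become equidistributed in
$\R^2/\Z^2$, which completes the proof.
\end{proof}

\section{The dimension is not full}\label{sec:upper}

This section is independent of Sections~\ref{sec:cf}--\ref{sec:baire}. Implied
constants are now absolute unless a subscript indicates otherwise.

Let $G=\SL_4(\R)$, let $X=G/\SL_4(\Z)$ be the space of unimodular lattices in
$\R^4$, and let $m_X$ be its invariant probability measure. For $\eps>0$, let
$K_\eps$ be the compact set of lattices with no nonzero vector of supremum norm
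less than $\eps$. Put
$$
 \Lambda_Y=\{(Y\mathbf n+\mathbf m,\mathbf n):\mathbf m,\mathbf n\in\Z^2\}\in X
$$
and
\begin{gather*}
 \sfg_t=\diag(e^t,e^t,e^{-t},e^{-t}),\\
 \sfa_r=\diag(e^r,e^{-r},e^{-r},e^r),\qquad
 \sfc_v=\diag(e^v,e^{-v},e^v,e^{-v}).
\end{gather*}

We quote two results. The first is Moore's theorem \cite{Moore}: a function in
$L^2(X)$ that is invariant under a noncompact closed subgroup of $G$ is
constant. For the second, fix a basis of the Lie algebra of $G$. Let
$\|\psi\|_{C^\ell}$ be the largest supremum norm of the corresponding derivatives
of $\psi$ of order at most $\ell$.

\begin{theorem}[Kleinbock--Margulis, \cite{KM}; see also \cite{BG}]\label{thm:KM}
There are $\ell\ge1$ and $\sigma>0$ such that, for all $\psi\in C_c^\infty(X)$
and $t\ge0$,
$$
 \left|\int_{[0,1]^4}\psi(\sfg_t\Lambda_Y)\,dY-\int_X\psi\,dm_X\right|
 \ll e^{-\sigma t}\|\psi\|_{C^\ell}.
$$
\end{theorem}

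For $L\ge0$, define the compact set
$$
 \Omega_\eps(L)=\{x\in X:\sfa_r\sfc_vx\in K_\eps\text{ for all }0\le r,v\le L\}.
$$
The next lemma is a case of the correspondence used in \cite{BFK}.

\begin{lemma}\label{lem:dani}
Let $0<\eps\le1$ and $0\le L\le t/2$. If $D(Y,e^{2t})\ge\eps^2$, then
$\sfg_t\Lambda_Y\in\Omega_\eps(L)$.
\end{lemma}

\begin{proof}
For $0\le r,v\le L$, we have
$\sfa_r\sfc_v\sfg_t=\diag(e^{t_1},e^{t_2},e^{-t_3},e^{-t_4})$, where all
$t_i\ge0$ and $t_1+t_2=t_3+t_4=2t$. Suppose that this matrix maps a nonzero
vector $(Y\mathbf n+\mathbf m,\mathbf n)$ to a vector of norm less than $\eps$.
Then $\mathbf n\ne0$, because $t_1,t_2\ge0$ and $\eps\le1$. Moreover,
$$
 \Pi_+(\mathbf n)\le e^{t_3+t_4}=e^{2t},\qquad
 \|Y_1\mathbf n\|\,\|Y_2\mathbf n\|<\eps^2e^{-2t}.
$$
This contradicts the hypothesis.
\end{proof}

Our aim is to show that $m_X(\Omega_\eps(L))$ decays exponentially at a rate
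independent of $\eps$. Embed $\SL_2(\R)$ in $G$ by letting $h$ act
simultaneously on the column vectors
$$
 \mathbf x=(x_1,x_3)^{\mathsf T},\qquad\mathbf x'=(x_4,x_2)^{\mathsf T}.
$$
Under this embedding $\diag(e^r,e^{-r})$ becomes $\sfa_r$, and every element of
$\SL_2(\R)$ commutes with every $\sfc_v$. Put
$$
 u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
 \bar u=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
 h_0=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
 \Sigma=\{h_0,\,h_0u,\,h_0\bar u\}.
$$
All entries of the matrices in $\Sigma$ lie in $\{1,2,3\}$. Define an operator on
$L^2(X)$ by
$$
 \cP\phi(x)=\frac13\sum_{h\in\Sigma}\phi(hx).
$$
It preserves the space $L^2_0(X)$ of functions of mean zero. The following proof
is the standard argument for relative property~(T); compare
\cite[Sections~1.4 and~1.5]{BHV}.

\begin{lemma}\label{lem:gap}
The norm $\theta$ of $\cP$ on $L^2_0(X)$ satisfies $\theta<1$.
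\end{lemma}

\begin{proof}
Suppose that there are unit vectors $\phi_j\in L^2_0(X)$ with
$\|\cP\phi_j\|_2\to1$. Then the mutual distances of the three unit vectors
$\phi_j\circ h$, $h\in\Sigma$, tend to zero. Hence $\psi_j=\phi_j\circ h_0$
satisfies
\begin{equation}\label{eq:almost-invariant}
 \|\psi_j\circ u-\psi_j\|_2\to0,\qquad\|\psi_j\circ\bar u-\psi_j\|_2\to0.
\end{equation}

Let $W\subset G$ be the abelian group of maps
$(\mathbf x,\mathbf x')\mapsto(\mathbf x+Z\mathbf x',\mathbf x')$ with
$Z\in\mathfrak{sl}_2(\R)$. Conjugation by $h\in\SL_2(\R)$ acts on $W$ by
$Z\mapsto hZh^{-1}$. We identify the dual group of $W$ with
$\mathfrak{sl}_2(\R)$ by means of the trace form, and let $\lambda_j$ be the
spectral measure of $\psi_j$ with respect to $W$. It is a probability measure,
and $\lambda_j(\{0\})=0$ by Moore's theorem. For every Borel set
$B\subset\mathfrak{sl}_2(\R)$, the spectral measure of $\psi_j\circ h$ assigns
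to $B$ the mass $\lambda_j(hBh^{-1})$. Therefore
$$
 |\lambda_j(hBh^{-1})-\lambda_j(B)|\le2\|\psi_j\circ h-\psi_j\|_2.
$$
Project the measures $\lambda_j$ to the projective plane of
$\mathfrak{sl}_2(\R)$ and pass to a weak limit $\lambda$. By
\eqref{eq:almost-invariant}, the probability measure $\lambda$ is invariant under
both $u$ and $\bar u$. However,
$$
 u^n\begin{pmatrix}z_1&z_2\\ z_3&-z_1\end{pmatrix}u^{-n}
 =\begin{pmatrix}z_1+nz_3&z_2-2nz_1-n^2z_3\\ z_3&-z_1-nz_3\end{pmatrix}.
$$
Thus every $u$-orbit in the projective plane converges to the line spanned by
$u-I$, and $\lambda$ must be the point mass at that line. By symmetry, it is also
the point mass at the line spanned by $\bar u-I$. This is a contradiction.
\end{proof}

Products of matrices from $\Sigma$ stay close to a single orbit of the group
$\{\sfa_r\}$.

\begin{lemma}\label{lem:shadow}
Let $h_1,\ldots,h_k\in\Sigma$. There is $f\in\SL_2(\R)$ such that
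$$
 h_j\cdots h_1f=\omega_j\sfa_{r_j}\qquad(1\le j\le k),
$$
where $0\le r_j\le2j$ and the entries of $\omega_j\in\SL_2(\R)$ have absolute
value at most $3$.
\end{lemma}

\begin{proof}
The inverse of each matrix in $\Sigma$ preserves the set of vectors with negative
first coordinate and positive second coordinate. Let the first column of $f$ be
$(1,1)^{\mathsf T}$, and let the second be the positive multiple of
$(h_k\cdots h_1)^{-1}(-1,1)^{\mathsf T}$ for which $\det f=1$. For
$1\le j\le k$, we then have
$$
 h_j\cdots h_1f=\begin{pmatrix}\alpha&-\alpha'\\ \beta&\beta'\end{pmatrix},
 \qquad\alpha,\alpha',\beta,\beta'>0,\qquad\alpha\beta'+\alpha'\beta=1.
$$
Since the entries of the $h_i$ lie between $1$ and $3$, we have
$1\le\alpha\le6^j$ and $1/3\le\beta/\alpha\le3$. It follows that
$\alpha\beta'\le1$ and $\alpha\alpha'\le3\alpha'\beta\le3$. Thus
$$
 r_j=\log\alpha,\qquad
 \omega_j=\begin{pmatrix}1&-\alpha\alpha'\\ \beta/\alpha&\alpha\beta'\end{pmatrix}
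$$
have the required properties.
\end{proof}

We now use both parameters in the definition of $\Omega_\eps(L)$. The parameter
$v$ produces a set of small measure, and the parameter $r$ confines a random walk
to that set. The probability of confinement is then estimated as for walks on
expander graphs \cite{AKS}.

\begin{proposition}\label{prop:haar}
There is an absolute constant $\kappa>0$ such that, for every $\eps>0$ and
$L\ge0$,
$$
 m_X(\Omega_\eps(L))\ll_\eps e^{-\kappa L}.
$$
\end{proposition}

\begin{proof}
The flow $\sfc_v$ is ergodic by Moore's theorem, and $m_X(K_{\eps/6})<1$. We can
therefore choose $L_0=L_0(\eps)\ge2$ so large that the set
$$
 J=\{x\in X:\sfc_vx\in K_{\eps/6}\text{ for all }0\le v\le L_0\}
$$
satisfies $m_X(J)^{1/2}\le(1-\theta)/2$. Put $\theta_1=(1+\theta)/2<1$ and
$\cP_J\phi=\cP(1_J\phi)$. Splitting $1_J\phi$ into its mean and a function of
mean zero, we get
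\begin{equation}\label{eq:restricted-norm}
 \|\cP_J\phi\|_2\le\left|\int_J\phi\,dm_X\right|+\theta\|\phi\|_2
 \le\theta_1\|\phi\|_2.
\end{equation}

We may assume that $L\ge L_0$. Let $k=\lfloor L/2\rfloor$. For
$\mathbf h=(h_1,\ldots,h_k)\in\Sigma^k$, define
$$
 J(\mathbf h)=\{x\in X:h_j\cdots h_1x\in J\text{ for }1\le j\le k\}.
$$
By \eqref{eq:restricted-norm},
\begin{equation}\label{eq:walk}
 3^{-k}\sum_{\mathbf h\in\Sigma^k}m_X(J(\mathbf h))
 =\int_X\cP_J^k1\,dm_X\le\theta_1^k.
\end{equation}

Fix $\mathbf h$, and let $f$, $\omega_j$ and $r_j$ be given by
Lemma~\ref{lem:shadow}. If $y\in\Omega_\eps(L)$ and $0\le v\le L_0$, then
$$
 \sfc_vh_j\cdots h_1fy=\omega_j\sfa_{r_j}\sfc_vy\in\omega_jK_\eps\subset K_{\eps/6}.
$$
Here we used $0\le r_j\le L$ and the fact that $\omega_j^{-1}$ increases the
supremum norm by a factor of at most $6$. Hence
$f\Omega_\eps(L)\subset J(\mathbf h)$. Since $m_X$ is invariant, it follows that
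$m_X(\Omega_\eps(L))\le m_X(J(\mathbf h))$ for every $\mathbf h$. Now
\eqref{eq:walk} proves the proposition with $\kappa=\frac12\log(1/\theta_1)$.
\end{proof}

For $0<c\le1$ and $Q\ge1$, put
$$
 \cG(c,Q)=\{Y\in[0,1]^4:D(Y,Q)\ge c\}.
$$

\begin{proposition}\label{prop:lebesgue}
There is an absolute constant $\kappa_1\in(0,1)$ such that
$$
 \Leb\cG(c,Q)\ll_cQ^{-\kappa_1}.
$$
\end{proposition}

\begin{proof}
Write $c=\eps^2$ and $Q=e^{2t}$. Put
$$
 \beta=\min\left\{\frac12,\frac\sigma{4\ell+\kappa}\right\},\qquad
 L=\beta t,\qquad\rho=\tfrac12e^{-4L}.
$$
Let $\mathcal O$ be the set of $g\in G$ for which $g^{-1}-I$ has operator norm at
most $\rho$ with respect to the supremum norm. For $0\le r,v\le L$, conjugation
by $\sfa_r\sfc_v$ increases this operator norm by a factor of at most $e^{4L}$.
Consequently,
\begin{equation}\label{eq:thickening}
 g^{-1}\Omega_\eps(L)\subset\Omega_{\eps/2}(L)\qquad(g\in\mathcal O).
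\end{equation}
Choose a smooth function $\chi\ge0$ on $G$, supported in $\mathcal O$ and of
integral $1$, whose derivatives of order at most $\ell$ have $L^1$ norm
$O(\rho^{-\ell})$. Define
$$
 \psi(x)=\int_G\chi(g)\,1_{\Omega_{\eps/2}(L)}(g^{-1}x)\,dg.
$$
Then $\psi\in C_c^\infty(X)$ is nonnegative, and
$$
 \int_X\psi\,dm_X=m_X(\Omega_{\eps/2}(L)),\qquad
 \|\psi\|_{C^\ell}\ll e^{4\ell L}.
$$
By \eqref{eq:thickening}, we have $\psi=1$ on $\Omega_\eps(L)$.
Lemma~\ref{lem:dani}, Theorem~\ref{thm:KM} and Proposition~\ref{prop:haar} now
give
$$
 \Leb\cG(c,Q)\le\int_{[0,1]^4}\psi(\sfg_t\Lambda_Y)\,dY
 \ll_ce^{-\kappa L}+e^{4\ell L-\sigma t}\ll e^{-\kappa\beta t}.
$$
We may take $\kappa_1=\frac12\min\{1,\kappa\beta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The set $\cU$ is invariant under translation by $\Z^{2\times2}$, so we work in
$[0,1]^4$. If $2^j\le Q<2^{j+1}$, then $D(Y,2^j)\ge\frac12D(Y,Q)$. Hence
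\begin{equation}\label{eq:limsup-cover}
 \cU\cap[0,1]^4\subset\bigcup_{i\ge1}\ \limsup_{j\to\infty}\cG(1/i,2^j).
\end{equation}

Let $c=1/i$, $Q=2^j$ and $Y\in\cG(c,Q)$. If $\mathbf n\ne0$ and
$\Pi_+(\mathbf n)\le Q$, then each of $\|Y_1\mathbf n\|$ and $\|Y_2\mathbf n\|$ is
at least $2c/Q$, since the other is at most $1/2$. Replacing $Y$ by a matrix $Y'$
with $|Y'-Y|\le c/(2Q^2)$ changes each of these numbers by at most $c/Q$.
Therefore $D(Y',Q)\ge c/4$.

Divide $[0,1]^4$ into cubes of side $c/(2Q^2)$. We have just shown that each cube
meeting $\cG(c,Q)$ lies in $\cG(c/4,Q)$. By Proposition~\ref{prop:lebesgue}, there
are $O_c(Q^{8-\kappa_1})$ such cubes. The series
$$
 \sum_{j\ge1}2^{j(8-\kappa_1)}\,2^{-2js}
$$
converges for $s>4-\kappa_1/2$. Thus every limsup set in \eqref{eq:limsup-cover}
has Hausdorff dimension at most $4-\kappa_1/2$. This bound does not depend on
$i$, and so
$$
 \dimH\cU\le4-\frac{\kappa_1}2<4.
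$$
The theorem is proved.
\end{proof}

\end{document}
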